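\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\E{\mathrm E}
\newcommand\Prob{\mathrm P}
\newcommand\fS{\mathfrak S}
\newcommand\cB{\mathcal B}
\newcommand\cJ{\mathcal J}
\newcommand\cM{\mathcal M}
\newcommand\cQ{\mathcal Q}
\newcommand\leg[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{On the number of ties in prime number races}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N13, 11N05, 11N36, 11G05}

\begin{abstract}
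Let $\chi$ be a quadratic Dirichlet character, and consider the race between the primes with $\chi(p)=1$ and those with $\chi(p)=-1$. We prove unconditionally that the lower density of the primes at which this race is tied tends to $0$ as the conductor of $\chi$ grows. More precisely, for any $J$ independent characters the squares of the proportions of ties add up to $O(\log (2J))$. We obtain similar bounds for races between two residue classes and for the signs of the Frobenius traces of the quadratic twists of an elliptic curve. When a prime conductor is allowed to grow with $x$, however slowly, we show that almost all races have $o(\pi(x))$ ties up to $x$. These are partial results towards a question of Pomerance, who asked whether the ties of each fixed race have density zero; we do not settle that question. The main tool is an entropy inequality for the residues of consecutive primes.
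\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section: intro}

Let $\chi$ be a quadratic character, that is, a real primitive nonprincipal Dirichlet character, and set
$$
D(\chi,x):=\sum_{p\leq x}\chi(p)\,.
$$
For the character of conductor $4$ this is the difference $\pi(x;4,1)-\pi(x;4,3)$ considered by Chebyshev. For the Legendre symbol $\chi_q$ modulo an odd prime $q$, it is the lead of the quadratic residues over the nonresidues. We say that the race is \emph{tied} at $x$ if $D(\chi,x)=0$.

Pomerance asked for an unconditional proof that the set of $x$ with $\pi(x;q,a)=\pi(x;q,b)$ has natural or logarithmic density zero, for any two distinct reduced classes $a$ and $b$ modulo $q$ (see \cite[Problem 13]{HKMN24}). The known approaches pass through the limiting distribution of the race. Rubinstein and Sarnak \cite{RS94} assume the Generalized Riemann Hypothesis and the linear independence of the ordinates of the zeros. The limiting distribution then has no atoms, and so the ties have logarithmic density zero. Martin and Ng \cite{MN20} and Devin \cite{Dev20} reach this conclusion with much less independence, but some is still required. Over function fields the analogous statement can fail (see \cite{BJLLS26}).

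Very little seems to be known without hypotheses. Since $D(\chi,x)$ only moves at primes, let us count the primes at which a tie occurs. At no extra cost we can replace $0$ by the most frequent value of the lead, and so we define
$$
\tau(\chi,x):=\frac{1}{\pi(x)}\max_{k\in\Z}\#\{p\leq x: D(\chi,p)=k\}\,.
$$
One expects that $\tau(\chi,x)\to 0$. Trivially $\tau(\chi,x)\leq 1/2+o(1)$, as the lead changes by $\pm1$ at all but finitely many primes. Maynard \cite{May16} proved that Shiu's strings of congruent primes \cite{Shi00} occur with positive frequency, which lowers $1/2$ by a small amount depending on $\chi$. We are not aware of any better unconditional bound.

Call $\chi_1,\dots,\chi_J$ \emph{independent} if the product of no nonempty subfamily is principal. Our main result bounds the proportions of ties in mean square.

\begin{theorem}\label{theorem: main}
For any independent quadratic characters $\chi_1,\dots,\chi_J$, one has
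\begin{equation}\label{equation: main}
\limsup_{x\to\infty}\sum_{j=1}^J\tau(\chi_j,x)^2\leq 70\log(2J)\,.
\end{equation}
\end{theorem}

The trivial bound for the left hand side is $J/4$. Since the conductors do not appear in \eqref{equation: main}, we obtain a statement about every character of large conductor.

\begin{corollary}\label{corollary: finite}
For $0<\eta\leq 1/2$, the number of quadratic characters $\chi$ with $\liminf_{x\to\infty}\tau(\chi,x)>\eta$ is at most $\exp(O(\eta^{-2}\log(1/\eta)))$. In particular, the lower density of the primes at which the race is tied tends to $0$ as the conductor of $\chi$ tends to infinity.
\end{corollary}

Every change of leader passes through a tie, so these are also upper bounds for the number of sign changes of $D(\chi,x)$.

There is a counterpart for races between two classes. For distinct reduced classes $a,b$ modulo $q$, let $\tau(q;a,b;x)$ be the proportion, among the primes $p\leq x$ congruent to $a$ or $b$, of those with $\pi(p;q,a)=\pi(p;q,b)$.

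\begin{theorem}\label{theorem: classes}
Let $Q\geq 3$ be an integer and let $\cM$ be a set of pairwise coprime integers in $[3,Q]$. Then
$$
\limsup_{x\to\infty}\sum_{q\in\cM}\frac{1}{\varphi(q)(\varphi(q)-1)}\sum_{a\neq b}\tau(q;a,b;x)^2\leq 110\log(Q)\,.
$$
\end{theorem}

Thus the proportion of ties is $O(\log(Q)/\sqrt Q)$ on average over the odd primes $q\leq Q$ and the pairs of classes, once $x$ is large in terms of $Q$.

So far the moduli have been fixed. If they grow with $x$, one can reach density zero on average. Let $\cQ$ denote the set of primes in $(Q,2Q]$.

\begin{theorem}\label{theorem: uniform}
Let $Q=Q(x)\leq x$ be any function tending to infinity. Then
$$
\lim_{x\to\infty}\frac{1}{|\cQ|}\sum_{q\in\cQ}\tau(\chi_q,x)^2=0\,.
$$
\end{theorem}

In Pomerance's question each tie is weighted by the length of the prime gap during which it lasts. Accordingly, set
$$
\delta(\chi,x):=\frac1x\operatorname{meas}\{t\in[x,2x]: D(\chi,t)=0\}\,.
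$$
For the next theorem, and nowhere else, we make the following assumption.\footnote{A proof of Assumption~\ref{assumption: GRH} was announced by Alp\"oge in November 2026 (see the account in \cite[\S6.2]{Guo26}). We do not rely on it.}

\begin{ass}\label{assumption: GRH}
The Riemann Hypothesis holds for $\zeta(s)$ and for all Dirichlet $L$-functions.
\end{ass}

\begin{theorem}\label{theorem: measure}
Under Assumption~\ref{assumption: GRH}, for large $x$ and $\log^{40}(x)\leq Q\leq x$, one has
$$
\frac{1}{|\cQ|}\sum_{q\in\cQ}\delta(\chi_q,x)^2\ll\left(\frac{\log\log(x)}{\log(Q)}\right)^{1/2}.
$$
\end{theorem}

\begin{remark}
These results fall short of an answer to Pomerance's question. For a fixed race of large conductor, Corollary~\ref{corollary: finite} makes the density small but not zero. Moreover, it concerns the lower density, and it counts primes rather than real numbers. Theorems~\ref{theorem: uniform} and~\ref{theorem: measure} require an average over the conductor.
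\end{remark}

We prove Theorem~\ref{theorem: main} in \S\ref{section: proof}, after some preliminaries in \S\ref{section: background}. The values of $J$ characters at $L$ consecutive primes form a $J\times L$ matrix of signs. It is not known that this matrix is equidistributed (see \cite{LS16} for the conjectures). However, an upper bound sieve shows that its entropy is within $O(L\log (L))$ of the maximum, \emph{regardless of the size of $J$}. On the other hand, a race with a proportion $\tau$ of ties loses an amount of entropy of order at least $\tau^2L$, and the losses of independent characters add up. The idea of sharing a bounded amount of entropy among independent coordinates is familiar from Tao's entropy decrement argument \cite{Tao16} and from the proof of Chang's inequality by Impagliazzo, Moore, and Russell \cite{IMR14}. Theorem~\ref{theorem: classes} is proved in \S\ref{section: classes}. Theorems~\ref{theorem: uniform} and~\ref{theorem: measure} use moments instead of entropy, and they are proved in \S\ref{section: uniform} and \S\ref{section: measure}. In \S\ref{section: elliptic} we consider Mazur's race for elliptic curves.

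\textbf{Notations.} We write $p_n$ for the $n$-th prime, and $\Prob$ and $\E$ for probability and expectation. Implied constants are absolute unless a dependence is indicated.

\section{Background}\label{section: background}

We need an upper bound for the number of clusters of primes with prescribed residues, and an estimate for the simple random walk.

\subsection{Prime tuples in residue classes}

Let $L\geq2$ and $W\geq 1$, and let $b=(b_1,\dots,b_L)$ be a tuple of distinct integers. Write $\Delta(b):=\prod_{i<j}|b_j-b_i|$ and let $\nu_p(b)$ be the number of classes modulo $p$ occupied by the $b_i$. Define
$$
\fS_W(b):=\left(\frac{W}{\varphi(W)}\right)^L\prod_{p\nmid W}\left(1-\frac{\nu_p(b)}{p}\right)\left(1-\frac1p\right)^{-L}.
$$
We use Selberg's sieve in the following form, a special case of \cite[Thm. 5.7]{HR74}.

\begin{theorem}[\cite{HR74}]\label{theorem: sieve}
Suppose that the $b_i$ are coprime to $W$ and that $\fS_W(b)\neq 0$. For $y\geq 3$, the number of integers $1\leq k\leq y$ such that $Wk+b_1,\dots,Wk+b_L$ are all prime is at most
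$$
2^LL!\,\fS_W(b)\frac{y}{\log^L(y)}\left(1+O_L\left(\frac{\log\log(3y)+\log\log(3W\Delta(b))}{\log(y)}\right)\right).
$$
\end{theorem}

Both hypotheses are satisfied as soon as there is one $k$ for which all the $Wk+b_i$ are primes larger than $\max(W,L)$. For $z\geq1$, set
$$
G_z(b):=\prod_{p>z,\ p\mid\Delta(b)}\left(1-\frac1p\right)^{-L}\geq 1\,.
$$
We have $1-\nu/p\leq(1-1/p)^\nu$, and $\nu_p(b)=L$ unless $p\mid\Delta(b)$. Therefore
\begin{equation}\label{equation: tail}
\prod_{p>z,\ p\nmid W}\left(1-\frac{\nu_p(b)}{p}\right)\left(1-\frac1p\right)^{-L}\leq G_z(b)\,.
\end{equation}

\begin{lemma}\label{lemma: tail}
Let $\cB$ be a set of $L$-tuples of distinct integers from an interval of length $Y\geq 3$. Suppose that $b_1$ is fixed, and that each of $b_2,\dots,b_L$ is confined to an arithmetic progression of at most $R$ terms whose difference has no prime factor larger than $z$. Then there is $c_L>0$ such that
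$$
\sum_{b\in\cB}G_z(b)^2\leq \left(1+O_L(1/z)\right)R^{L-1}+O_L\left(R^{L-2}\log^{c_L}(Y)\right).
$$
\end{lemma}

\begin{proof}
Let $s:=L(L-1)/2$ and, for $t\neq0$, let $g(t):=\prod_{p>z,\,p\mid t}(1-1/p)^{-2Ls}$. By the inequality between the arithmetic and geometric means,
$$
G_z(b)^2\leq\prod_{i<j}g(b_j-b_i)^{1/s}\leq\frac1s\sum_{i<j}g(b_j-b_i)\,.
$$
Write $g(t)=\sum_{d\mid t}f(d)$. The function $f\geq 0$ is multiplicative, it is supported on squarefree products of primes larger than $z$, and $f(p)\ll_L1/p$. Fix $i<j$ and all the coordinates other than $b_j$. Summing over $b_j$ gives
$$
\sum_{b_j}g(b_j-b_i)\leq\sum_{d\leq Y}f(d)\left(\frac Rd+1\right)\leq R\prod_{p>z}\left(1+\frac{f(p)}p\right)+\prod_{p\leq Y}(1+f(p))\,.
$$
The first product is $1+O_L(1/z)$ and the second is $O_L(\log^{c_L}(Y))$. There are at most $R^{L-2}$ choices for the other coordinates.
\end{proof}

The next statement rests on an averaging of the singular series in the manner of Gallagher \cite{Gal76}. What matters for us is that $W$ enters the bound only through the expected factor $\varphi(W)^{-L}$.

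\begin{lemma}\label{lemma: clusters}
Fix $L\geq 2$, $W\geq1$, $\lambda>0$, and reduced classes $a_1,\dots,a_L$ modulo $W$. For $x$ large enough, the number of tuples of primes $P_1<\dots<P_L$ with $P_1\leq x$, $P_L-P_1\leq\lambda\log(x)$, and $P_i\equiv a_i\pmod W$ for all $i$ is at most
$$
3\cdot\frac{2^LL!\,\lambda^{L-1}}{\varphi(W)^L}\cdot\frac{x}{\log(x)}\,.
$$
\end{lemma}

\begin{proof}
Put $Y:=\lambda\log(x)$. The tuples with $P_1\leq\max(W,L)$ number $O_{W,L}(Y^{L-1})$ and can be ignored. Let $b_1\in[1,W]$ represent $a_1$. Let $\cB$ be the set of tuples $b$ of distinct integers with this first coordinate such that $b_1<b_i\leq b_1+Y$ and $b_i\equiv a_i\pmod W$ for $i\geq2$. Each remaining tuple of primes has the form $(Wk+b_i)_i$ with $b\in\cB$ and $1\leq k\leq x/W$. By Theorem~\ref{theorem: sieve}, their number is at most
\begin{equation}\label{equation: count}
(1+o(1))\frac{2^LL!\,x}{W\log^L(x)}\sum_{b\in\cB}\fS_W(b)\,.
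\end{equation}

Fix $z\geq W$, large in terms of $L$, and let $V$ be the product of the primes $p\leq z$ not dividing $W$. Split $\cB$ into $V^{L-1}$ parts according to the classes of $b_2,\dots,b_L$ modulo $V$. The product of the Euler factors of $\fS_W(b)$ at the primes $p\mid V$ is constant on each part. If $b_2,\dots,b_L$ are chosen uniformly modulo $p$, then $1-\nu_p(b)/p$ has mean $(1-1/p)^L$. By the Chinese Remainder Theorem, these constants therefore add up to $V^{L-1}$.

Apply Lemma~\ref{lemma: tail} to each part, with $R:=Y/(WV)+1$. For large $x$, the sum of $G_z(b)$ over a part is at most $2R^{L-1}$. Together with \eqref{equation: tail}, this yields
$$
\sum_{b\in\cB}\fS_W(b)\leq2(RV)^{L-1}\left(\frac W{\varphi(W)}\right)^L=(2+o(1))\frac{WY^{L-1}}{\varphi(W)^L}\,.
$$
Inserting this in \eqref{equation: count} completes the proof.
\end{proof}

\subsection{Local times of the random walk}

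For $s=(s_1,\dots,s_r)\in\{\pm1\}^r$, define
$$
\xi(s):=\max_{k\in\Z}\#\{1\leq i\leq r: s_1+\dots+s_i=k\}\,,
$$
and set $\xi(s):=0$ if $r=0$. The following estimate is standard.

\begin{lemma}\label{lemma: walk}
If $r\geq1$ and $s$ is uniformly distributed in $\{\pm1\}^r$, then $\E\left[\exp\left(\xi(s)^2/(6r)\right)\right]\leq2r^2$.
\end{lemma}

\begin{proof}
The time $T$ of the first return of a simple random walk to its starting point satisfies $\E[w^T]=1-\sqrt{1-w^2}$ for $0<w<1$ (see \cite[Chap. XI, \S3]{Fel68}). Let $T_1,T_2,\dots$ be independent copies of $T$. For an integer $1\leq t\leq r/2$, put $u:=t/r$ and $w:=\sqrt{1-u^2}$. Markov's inequality gives
$$
\Prob(T_1+\dots+T_t\leq r)\leq(1-u^2)^{-r/2}(1-u)^t\leq\exp\left(\frac23ru^2-ut\right)=\exp\left(-\frac{t^2}{3r}\right).
$$
The final bound also holds for $t=0$, and for $t>r/2$ the probability vanishes. If $\xi(s)=t+1$, then for some $i\leq r$ the walk returns $t$ times to its position at time $i$. Hence $\Prob(\xi(s)=t+1)\leq r\exp(-t^2/(3r))$. Using $(t+1)^2\leq2t^2+2$ and summing over $0\leq t<r$, we find that the expectation is at most $e^{1/3}r^2$.
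\end{proof}

\section{Proof of Theorem \ref{theorem: main}}\label{section: proof}

Let $W\geq 3$ and let $\kappa\colon(\Z/W\Z)^\times\to H$ be a surjective group homomorphism. For the finitely many primes $p\mid W$, put $\kappa(p):=1$. Given $L\geq2$, write
$$
X_n:=(\kappa(p_n),\dots,\kappa(p_{n+L-1}))\in H^L\,.
$$
We begin with the entropy inequality. It is convenient to state it in its dual form, as in the Gibbs variational principle.

\begin{proposition}\label{proposition: entropy}
Let $\Phi\colon H^L\to[0,\infty)$ be any function and set $A(\Phi):=|H|^{-L}\sum_{v\in H^L}e^{\Phi(v)}$. For $x$ large enough, we have
$$
\frac1{\pi(x)}\sum_{n\leq\pi(x)}\Phi(X_n)\leq\log(A(\Phi))+7L\log(L)\,.
$$
\end{proposition}

\begin{proof}
Choose $n$ uniformly in $\{1,\dots,\pi(x)\}$ and define the positive integer
$$
m_n:=\left\lceil\frac{p_{n+L-1}-p_n}{L\log(x)}\right\rceil.
$$
The sum of $p_{n+L-1}-p_n$ over $n\leq\pi(x)$ telescopes and is at most $(L-1+o(1))x$. By the Prime Number Theorem, $\E[m_n]\leq2$ for large $x$.

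Fix an integer $M>2\max\Phi$. Each $v\in H^L$ has $(\varphi(W)/|H|)^L$ preimages under $\kappa$. Lemma~\ref{lemma: clusters} with $\lambda=mL$ thus shows that, for all $v$, all $m\leq M$, and large $x$,
\begin{equation}\label{equation: pattern}
\Prob(X_n=v,\ m_n=m)\leq\frac{3\cdot 2^LL!\,(mL)^{L-1}}{|H|^L}+o(1)\leq\frac{(2mL^2)^L}{|H|^L}\,.
\end{equation}
In the last step we used $L!\leq L^{L-1}$ and $3<L^2$.

Let $Z_n:=\Phi(X_n)-(L+2)\log(m_n)$ if $m_n\leq M$, and let $Z_n:=0$ otherwise. By \eqref{equation: pattern} and the inequality $A(\Phi)\geq1$,
$$
\E\left[e^{Z_n}\right]\leq1+(2L^2)^LA(\Phi)\sum_{m\geq1}\frac1{m^2}\leq2(2L^2)^LA(\Phi)\,.
$$
Jensen's inequality gives $\E[Z_n]\leq\log(A(\Phi))+L\log(2L^2)+\log(2)$, as well as $\E[\log(m_n)]\leq\log(2)$. Moreover, $\Prob(m_n>M)\leq2/M$. It follows that
\begin{align*}
\E[\Phi(X_n)]&\leq\E[Z_n]+(L+2)\E[\log(m_n)]+\Prob(m_n>M)\max\Phi\\
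&\leq\log(A(\Phi))+L\log(4L^2)+3\log(2)+1\,.
\end{align*}
For $L\geq2$ we have $L\log(4L^2)\leq4L\log(L)$ and $3\log(2)+1\leq3L\log(L)$.
\end{proof}

With a view to \S\ref{section: elliptic}, we prove Theorem~\ref{theorem: main} with arbitrary signs attached to the primes. Given a function $\epsilon$ from the primes to $\{0,\pm1\}$, set $D(\epsilon\chi,x):=\sum_{p\leq x}\epsilon(p)\chi(p)$ and
$$
\tau(\epsilon\chi,x):=\frac1{\pi(x)}\max_{k\in\Z}\#\{p\leq x:\epsilon(p)\neq0,\ D(\epsilon\chi,p)=k\}\,.
$$

\begin{theorem}\label{theorem: signs}
For any such $\epsilon$ and any independent quadratic characters $\chi_1,\dots,\chi_J$, one has
$$
\limsup_{x\to\infty}\sum_{j=1}^J\tau(\epsilon\chi_j,x)^2\leq70\log(2J)\,.
$$
\end{theorem}

\begin{proof}
Let $W$ be the product of the conductors, $H:=\{\pm1\}^J$, and $\kappa:=(\chi_1,\dots,\chi_J)$. Independence means that $\kappa$ is surjective. Take $L:=2J$ and regard $v\in H^L$ as a matrix $(v_{ij})$ with $i\leq L$ and $j\leq J$. For $\sigma\in\{0,\pm1\}^L$, let $s_j(\sigma,v)$ be the sequence obtained from $(\sigma_1v_{1j},\dots,\sigma_Lv_{Lj})$ by deleting the zeros. Define
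$$
\Phi(v):=\max_\sigma\frac1{6L}\sum_{j=1}^J\xi(s_j(\sigma,v))^2\,.
$$
If $\sigma$ is fixed and $v$ is uniform, the $s_j(\sigma,v)$ are independent uniform sequences of signs of length at most $L$. Bounding the maximum of the exponentials by their sum and applying Lemma~\ref{lemma: walk}, we get
\begin{equation}\label{equation: A}
A(\Phi)\leq3^L(2L^2)^J\,.
\end{equation}

Now let $n$ be uniform in $\{1,\dots,\pi(x)\}$. Put $\sigma^{(n)}:=(\epsilon(p_n),\dots,\epsilon(p_{n+L-1}))$ and $\xi_j(n):=\xi(s_j(\sigma^{(n)},X_n))$. Let $k_j$ attain the maximum in the definition of $\tau(\epsilon\chi_j,x)$, and set
$$
T_j:=\{l\leq\pi(x):\epsilon(p_l)\neq0,\ D(\epsilon\chi_j,p_l)=k_j\}\,.
$$
Suppose that $p_n>W$. The partial sums of $s_j(\sigma^{(n)},X_n)$ are then the numbers $D(\epsilon\chi_j,p_l)-D(\epsilon\chi_j,p_{n-1})$, for $n\leq l<n+L$ with $\epsilon(p_l)\neq0$. Therefore $\xi_j(n)\geq|T_j\cap[n,n+L)|$. Apart from $O_{W,L}(1)$ exceptions, each element of $T_j$ lies in exactly $L$ of these intervals, and so
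\begin{equation}\label{equation: windows}
\E[\xi_j(n)]\geq L\,\tau(\epsilon\chi_j,x)-o(1)\,.
\end{equation}
By the Cauchy--Schwarz inequality,
$$
\E[\Phi(X_n)]\geq\frac1{6L}\sum_{j=1}^J\E[\xi_j(n)]^2\geq\frac L6\sum_{j=1}^J\tau(\epsilon\chi_j,x)^2-o(1)\,.
$$
Comparing this with Proposition~\ref{proposition: entropy} and \eqref{equation: A}, we obtain
$$
\limsup_{x\to\infty}\sum_{j=1}^J\tau(\epsilon\chi_j,x)^2\leq6\left(\log(3)+\frac12\log(2L^2)+7\log(L)\right)\leq70\log(L)\,,
$$
as $L\geq 2$.
\end{proof}

Theorem~\ref{theorem: main} is the case $\epsilon=1$. To deduce Corollary~\ref{corollary: finite}, note that the quadratic characters and the trivial character form a vector space over $\mathbb F_2$, in which the sum of two characters is the primitive character inducing their product. If $J$ independent characters satisfy $\liminf\tau(\chi,x)>\eta$, then $J\eta^2\leq70\log(2J)$, whence $J\ll\eta^{-2}\log(1/\eta)$. The characters with this property thus span a subspace of dimension $O(\eta^{-2}\log(1/\eta))$, which proves the corollary.

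\section{An upper bound for races between two residue classes}\label{section: classes}

For Theorem~\ref{theorem: classes} we use that races modulo $q$ with no contestant in common are also conditionally independent in the uniform model.

\begin{proof}[Proof of Theorem~\ref{theorem: classes}]
We may assume that $\cM$ is nonempty. Let $W:=\prod_{q\in\cM}q$, let $\kappa$ be the natural isomorphism onto $H:=\prod_{q\in\cM}(\Z/q\Z)^\times$, and take $L:=Q^2$. Since $\varphi(q)$ is even, we can choose a partition $\Pi_q$ of $(\Z/q\Z)^\times$ into pairs for each $q\in\cM$. Altogether there are at most $L/2$ pairs.

Let $v=(v_{iq})\in H^L$ and $\{a,b\}\in\Pi_q$. In the sequence $(v_{1q},\dots,v_{Lq})$, replace $a$ by $1$ and $b$ by $-1$, and delete the other terms. Call the result $s_{q,a,b}(v)$ and its length $r_{q,a,b}(v)$. Define
$$
\Phi(v):=\sum_{q\in\cM}\sum_{\{a,b\}\in\Pi_q}\frac{\xi(s_{q,a,b}(v))^2}{6r_{q,a,b}(v)}\,,
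$$
where an empty sequence contributes $0$. Take $v$ uniform, and condition on the pair of $\Pi_q$ that contains $v_{iq}$, for all $i$ and $q$. The lengths are then fixed, and the sequences $s_{q,a,b}(v)$ are independent and uniform. Lemma~\ref{lemma: walk} gives $A(\Phi)\leq(2L^2)^{L/2}$.

Now take $n$ uniform in $\{1,\dots,\pi(x)\}$. The Prime Number Theorem for arithmetic progressions and the argument leading to \eqref{equation: windows} show that
$$
\E[r_{q,a,b}(X_n)]=\frac{2L}{\varphi(q)}+o(1)\,,\qquad\E[\xi(s_{q,a,b}(X_n))]\geq\frac{2L}{\varphi(q)}\tau(q;a,b;x)-o(1)\,.
$$
By Cauchy--Schwarz we have $\E[\xi^2/r]\geq\E[\xi]^2/\E[r]$. Proposition~\ref{proposition: entropy} then yields
$$
\sum_{q\in\cM}\frac2{\varphi(q)}\sum_{\{a,b\}\in\Pi_q}\tau(q;a,b;x)^2\leq6\left(\frac12\log(2L^2)+7\log(L)\right)+o(1)\leq110\log(Q)
$$
for large $x$. It remains to average over the finitely many choices of the $\Pi_q$, noting that a given pair belongs to a proportion $1/(\varphi(q)-1)$ of the partitions.
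\end{proof}

\section{Growing conductors}\label{section: uniform}

Throughout this section $Q=Q(x)\leq x$ tends to infinity and $n$ is uniform in $\{1,\dots,\pi(x)\}$. For a set $\cJ$ of odd primes, write
$$
S_\cJ(d):=\frac1{|\cJ|}\sum_{q\in\cJ}\leg dq\,.
$$

\begin{lemma}\label{lemma: products}
Fix $L\geq2$ and a nonempty set $I\subseteq\{1,\dots,L\}$, and put $d_n:=\prod_{i\in I}p_{n+i}$. Then $\E[|S_\cQ(d_n)|]\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Fix $\lambda\geq1$ and an integer $J\geq1$. We will show that
\begin{equation}\label{equation: products}
\E[|S_\cQ(d_n)|]\leq O_L\left(\lambda^{-1}+\lambda^{L-1}J^{-1/2}\right)+o(1)\,.
\end{equation}
The lemma follows on letting first $J$ and then $\lambda$ tend to infinity.

Suppose first that $Q^J\leq x^{1/3}$. Since $S_\cQ$ is the average of the $S_\cJ$ over the subsets $\cJ\subseteq\cQ$ of size $J$, it is enough to prove \eqref{equation: products} for $S_\cJ$, uniformly in $\cJ$. Let $W:=\prod_{q\in\cJ}q$ and $Y:=\lambda\log(x)$. For large $x$ we have $W\leq x^{1/2}$ and $W/\varphi(W)\leq2$. Discard the $n$ with $p_{n+1}\leq x^{1/2}$ or $p_{n+L}-p_{n+1}>Y$; by Markov's inequality, they have probability $O(L/\lambda)+o(1)$.

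Classify the other $n$ by the tuple $h=(p_{n+i}-p_{n+1})_{1\leq i\leq L}$ and by the class $a$ of $p_{n+1}$ modulo $W$. By Theorem~\ref{theorem: sieve} and \eqref{equation: tail} with $z=1$, each pair $(h,a)$ has probability
$$
O_L\left(\frac{G_1(h)}{W\log^{L-1}(x)}\right).
$$
Put $f_h(a):=\prod_{i\in I}(a+h_i)$, so that $d_n\equiv f_h(a)\pmod W$. When $a$ is uniform modulo $W$, the symbols $\leg{f_h(a)}q$ for $q\in\cJ$ are independent. If $q\nmid\Delta(h)$, then $f_h$ is squarefree modulo $q$, and by Weil's bound the mean of the corresponding symbol is at most $L/\sqrt q$ in absolute value. Hence
$$
\frac1W\sum_{a\bmod W}|S_\cJ(f_h(a))|\leq\frac1{\sqrt J}+\frac L{\sqrt Q}+\frac{\#\{q\in\cJ:q\mid\Delta(h)\}}J\,.
$$
Lemma~\ref{lemma: tail} gives $\sum_hG_1(h)^2\ll_LY^{L-1}$. As the $h_i$ are distinct, a given $q$ divides $\Delta(h)$ for $O_L(Y^{L-1}/q)$ tuples $h$. By Cauchy--Schwarz, these tuples contribute $O_L(Y^{L-1}/\sqrt Q)$ to $\sum_hG_1(h)$. Summing over $h$ now gives \eqref{equation: products}.

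Suppose next that $Q^J>x^{1/3}$. We follow Linnik's device of applying the large sieve to a power of the sum. Heath-Brown's inequality \cite[Thm. 1]{HB95}, in its dual form, states that
$$
\sum_{d\leq M}\Big|\sum_{m\leq N}c_m\leg dm\Big|^2\ll_\varepsilon(MN)^\varepsilon(M+N)\sum_{m\leq N}|c_m|^2\,,
$$
where $d$ and $m$ run over odd squarefree integers. Let $k:=3JL$, and let $c_m:=k!/|\cQ|^k$ if $m$ is a product of $k$ distinct primes of $\cQ$, and $c_m:=0$ otherwise. Then
$$
S_\cQ(d)^k=\sum_mc_m\leg dm+O_k(|\cQ|^{-1})\,,\qquad\sum_m|c_m|^2\ll_k|\cQ|^{-k}\,.
$$
The $d_n$ are distinct, odd, squarefree, and at most $(2x)^L\leq(2Q)^k$. Taking $M=N=(2Q)^k$, we find that
$$
\sum_{n\leq\pi(x)}|S_\cQ(d_n)|^{2k}\ll_kx^{1/2}+\pi(x)|\cQ|^{-2}=o(\pi(x))\,.
$$
Thus \eqref{equation: products} holds in this case as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: uniform}]
Fix $L\geq 2$. Cut $\{1,\dots,\pi(x)\}$ into blocks of length $L$ (the last one may be shorter), and count in each block the indices at which $D(\chi_q,p_n)$ takes its most frequent value. By Cauchy--Schwarz,
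$$
\tau(\chi_q,x)^2\ll\frac1L+\frac1L\sum_{r=1}^{L-1}\Prob\big(\chi_q(p_{n+1})+\dots+\chi_q(p_{n+r})=0\big)\,.
$$
On $\{\pm1\}^r$, the indicator function of $s_1+\dots+s_r=0$ is a multilinear polynomial. Its constant term is its mean, which is $O(r^{-1/2})$. For each $n$ we may substitute $s_i=\chi_q(p_{n+i})$, except for at most $L$ values of $q$. Upon averaging over $q\in\cQ$ and over $n$, the nonconstant monomials contribute $o(1)$ by Lemma~\ref{lemma: products}. The average of $\tau(\chi_q,x)^2$ is therefore $O(L^{-1/2})+o(1)$, and $L$ is arbitrary.
\end{proof}

\section{An application to the measure of the set of ties}\label{section: measure}

Only long gaps between primes stand in the way of passing from $\tau$ to the measure of the set of ties. Define
$$
\varrho(\lambda):=\limsup_{x\to\infty}\frac1x\sum_{\substack{p_n\leq x\\p_{n+1}-p_n>\lambda\log(x)}}(p_{n+1}-p_n)\,,\qquad\varrho:=\lim_{\lambda\to\infty}\varrho(\lambda)\,.
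$$
It is expected, but not known, that $\varrho=0$.

\begin{corollary}
Let $\eta>0$. For all but finitely many quadratic characters $\chi$, the set $\{t>0:D(\chi,t)=0\}$ has lower natural density at most $\varrho+\eta$.
\end{corollary}

\begin{proof}
The part of the set lying in $[2,x]$ is covered by at most $\tau(\chi,x)\pi(x)$ intervals $[p_n,p_{n+1})$. Its lower density is thus at most $\lambda\liminf\tau(\chi,x)+\varrho(\lambda)$. Choose $\lambda$ with $\varrho(\lambda)\leq\varrho+\eta/2$ and apply Corollary~\ref{corollary: finite}.
\end{proof}

Under Assumption~\ref{assumption: GRH} we can avoid $\varrho$ by working with intervals that contain a power of $\log(x)$ primes. For this we need a majorant of low degree. We use the classical one given by the Christoffel--Darboux kernel of the Krawtchouk polynomials.

\begin{lemma}\label{lemma: majorant}
Let $1\leq k\leq r/2$ be integers. There is a multilinear polynomial $F$ of degree at most $4k$ which is nonnegative on $\{\pm1\}^r$ and equals $1$ at the points of this set with $s_1+\dots+s_r=0$. Its constant term is $O(k^{-1/2})$, and the absolute values of its coefficients add up to at most $r^{2k}$.
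\end{lemma}

\begin{proof}
If $r$ is odd, take $F=0$. Let $r=2l$, let $e_j(s)$ be the $j$-th elementary symmetric polynomial, and set
$$
K(s):=\sum_{i=0}^k(-1)^i\binom li\binom r{2i}^{-1}e_{2i}(s)\,,\qquad\Lambda:=\sum_{i=0}^k\binom li^2\binom r{2i}^{-1}\geq1\,.
$$
If $s\in\{\pm1\}^r$ has sum $0$, then $\prod_i(1+s_iw)=(1-w^2)^l$, and so $K(s)=\Lambda$. By orthogonality of the monomials, the mean of $K^2$ on $\{\pm1\}^r$ is also $\Lambda$. Let $F$ be the reduction of $K^2/\Lambda^2$ modulo the relations $s_i^2=1$. Its constant term is $1/\Lambda$, and the absolute values of its coefficients add up to at most $\big(\sum_{i\leq k}\binom li\big)^2\leq r^{2k}$. Finally, as $4^{-m}\binom{2m}m$ decreases with $m$,
$$
\binom li^2\binom{2l}{2i}^{-1}=\binom{2i}i\binom{2l-2i}{l-i}\binom{2l}l^{-1}\geq4^{-i}\binom{2i}i\gg\frac1{\sqrt{i+1}}\,.
$$
Hence $\Lambda\gg\sqrt k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: measure}]
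Choose $h$ between $\log^4(x)$ and $2\log^4(x)$ such that $x/h$ is an integer. Cutting $[x,2x]$ into intervals of length $h$ and applying Cauchy--Schwarz, we get
\begin{equation}\label{equation: delta}
\delta(\chi_q,x)^2\leq2\,\Prob\big(D(\chi_q,t+u)=D(\chi_q,t)\big)\,,
\end{equation}
where $(t,u)$ is uniform in $[x,2x]\times[0,h]$. Let $r$ be the number of primes in $(t,t+u]$. Under the Riemann Hypothesis we have Selberg's estimate (see \cite{SV77})
$$
\int_x^{2x}\Big(\sum_{t<p\leq t+u}\log(p)-u\Big)^2dt\ll ux\log^2(x)\qquad\text{for }1\leq u\leq h\,.
$$
Applying it for $u\geq\log^3(x)$, we see that $r<\log(x)$ with probability $O(1/\log(x))$.

Fix $(t,u)$ with $r\geq\log(x)$, and note that $r\leq\log^5(x)$. Take $k:=\lfloor\log(Q)/(40\log\log(x))\rfloor$, so that $1\leq k\leq r/2$ and $r^{2k}\leq Q^{1/4}$. Let $d>1$ be a product of at most $4k$ distinct primes from $(t,t+u]$. The function $q\mapsto\leg dq$ is given by a nonprincipal character modulo $4d$. Under Assumption~\ref{assumption: GRH}, its sum over the primes up to $y$ is $O(\sqrt y\log(4dy))$ by \cite[Thm. 13.7]{MV07}. Therefore $S_\cQ(d)\ll Q^{-1/2}\log^3(x)$. This bound is unaffected if we remove from $\cQ$ the at most $r$ primes lying in $(t,t+u]$.

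Evaluate the polynomial of Lemma~\ref{lemma: majorant} at the signs $\chi_q(p)$, for $p\in(t,t+u]$, and average over the remaining $q$. We find that the proportion of $q\in\cQ$ with $D(\chi_q,t+u)=D(\chi_q,t)$ is
$$
\ll\frac1{\sqrt k}+\frac{\log^3(x)}{Q^{1/4}}+\frac r{|\cQ|}\ll\frac1{\sqrt k}\,.
$$
Since $1/\log(x)\ll k^{-1/2}$, the theorem follows by averaging \eqref{equation: delta} over $q\in\cQ$.
\end{proof}

\section{Ties for elliptic curves}\label{section: elliptic}

Let $E$ be an elliptic curve over $\Q$ without complex multiplication. Mazur \cite{Maz08} considered the race
$$
D(E,x):=\#\{p\leq x:a_p(E)>0\}-\#\{p\leq x:a_p(E)<0\}\,,
$$
where $p$ runs over the primes of good reduction. Sarnak \cite{Sar07} analyzed it under conjectures on the symmetric power $L$-functions of $E$. Theorem~\ref{theorem: signs} asks nothing of the signs $\epsilon$, and so it applies to this race unconditionally. Write $\tau(E,x)$ for the proportion of primes $p\leq x$ with $D(E,p)=0$, and $E_\chi$ for the twist of $E$ by a quadratic character $\chi$.

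\begin{corollary}
For any independent quadratic characters $\chi_1,\dots,\chi_J$, one has
$$
\limsup_{x\to\infty}\sum_{j=1}^J\tau(E_{\chi_j},x)^2\leq70\log(2J)\,.
$$
Consequently, $\liminf_{x\to\infty}\tau(E_\chi,x)$ tends to $0$ as the conductor of $\chi$ tends to infinity.
\end{corollary}

\begin{proof}
Let $\epsilon(p)\in\{0,\pm1\}$ be the sign of $a_p(E)$ at the primes of good reduction, and $0$ at the others. We have $a_p(E_\chi)=\chi(p)a_p(E)$ for all but finitely many $p$, so $D(E_\chi,x)-D(\epsilon\chi,x)$ is eventually constant. The primes with $a_p(E)=0$ have density zero by \cite{Ser81}. Hence $\tau(E_\chi,x)\leq\tau(\epsilon\chi,x)+o(1)$, and the first assertion follows from Theorem~\ref{theorem: signs}. The second is deduced from it in the same way as Corollary~\ref{corollary: finite}.
\end{proof}

\end{document}
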